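\documentclass{article}
\usepackage{fullpage,amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\CI}{\mathcal{I}}
\newcommand{\CJ}{\mathcal{J}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\eps}{\epsilon}
\newcommand{\bks}{\backslash}
\newcommand{\inpro}[1]{\langle#1\rangle}
\DeclareMathOperator{\spam}{span}
\DeclareMathOperator{\Ideal}{Ideal}
\DeclareMathOperator{\val}{val}
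\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\Lead}{Lead}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title{Zonotopal spaces with mixed exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The internal, central and external ideals of a linear map $X$ are generated by
powers of linear forms, whose exponents differ from natural multiplicities by
$-1$, $0$ and $+1$, respectively. Holtz, Ron and Xu extended zonotopal algebra
to two special families of intermediate ideals.

We extend it to every choice of the shifts $-1,0,+1$, made independently in each
direction. The kernel of each such ideal is dual to the least space of a set of
vertices of a hyperplane arrangement, and its Hilbert series is computed by the
valuation function. For a large class of shifts on the lattice of flats, not
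bounded above by $1$, we prove the same results and give a matroidal formula for
the Hilbert series. This class contains the semi-internal ideal of an arbitrary
set of facets, and the hierarchical ideals of Lenz without his extra hypothesis
in the internal case. Examples show that neither of the two conditions defining
the class can be omitted, and that the constant in the first is optimal.
\end{abstract}

\section{Introduction}

\subsection{Motivation}

This article concerns the power ideals attached to a real $n\times N$ matrix $X$
of rank $n$ without zero columns. We identify $X$ with the multiset of its
columns. Its bases form the set $\B(X)$, and its independent subsets form the set
$\I(X)$. A {\bf flat} is a subspace of $\R^n$ spanned by a subset of $X$. It is
{\bf proper} if it differs from $\R^n$. The flats of dimension $n-1$ are the
{\bf facets}. They form the set $\CF(X)$, and $\eta_F$ denotes a normal to the
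facet $F$. For a flat $F$ and a vector $\eta\ne0$ we put
$$m(F):=\#(X\bks F),\qquad F_\eta:=\spam(X\cap\eta^\perp),\qquad m(\eta):=m(F_\eta).$$

Let $\Pi$ be the ring of complex polynomials on $\R^n$, and $\Pi_j^0$ its part of
degree $j$. Write $p_x(u):=x\cdot u$ and $p_Y:=\prod_{y\in Y}p_y$. The kernel
$\ker\CI$ of a homogeneous ideal $\CI$ consists of the $q\in\Pi$ with $p(D)q=0$ for
all $p\in\CI$. It is the annihilator of $\CI$ under the pairing
$\inpro{p,q}:=(p(D)q)(0)$. Given a {\bf shift} $\eps:\R^n\bks0\to\Z$, set
$$\CI(X,\eps):=\Ideal\{p_\eta^{\,m(\eta)+\eps(\eta)}:\ \eta\ne0\},\qquad
\CP(X,\eps):=\ker\CI(X,\eps),$$
where a power with a non-positive exponent is read as $1$.

The constant shifts $-1,0,1$ give the internal, central and external ideals
$\CI_-(X)$, $\CI(X)$, $\CI_+(X)$ of Holtz and Ron \cite{HR}, with kernels
$\CP_-(X)$, $\CP(X)$, $\CP_+(X)$. For these three ideals the normals to the facets
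already supply all the generators \cite{AP,APc}. For $\B'\subset\B(X)$, let
$$\CJ_{\B'}(X):=\Ideal\{p_Y:\ Y\subset X,\ Y\cap B\neq\emptyset\hbox{ for all }B\in\B'\},
\qquad \CJ(X):=\CJ_{\B(X)}(X).$$

\begin{theorem}[\cite{BDR,DR,HR}]\label{th:central}
\hfill
\begin{enumerate}
\item $\CP(X)=\spam\{p_Y:\ Y\subset X,\ X\bks Y\hbox{ spans }\R^n\}$, and
$\CP(X)\oplus\CJ(X)=\Pi$.
\item $\CP_+(X)=\spam\{p_Y:\ Y\subset X\}$.
\end{enumerate}
\end{theorem}

\subsection{The least map}

For a finite set $V\subset\R^n$, the {\bf least space} $\Pi(V)$ is spanned by the
lowest-degree homogeneous terms of the nonzero linear combinations of the
functions $u\mapsto e^{v\cdot u}$, $v\in V$. Fix constants $\lambda_x$ such that no
$n+1$ of the hyperplanes $p_x=\lambda_x$, $x\in X$, meet and such that only
independent sets of them meet. Each basis then determines its own vertex of this
simple arrangement. We write $V(\B')$ for the vertices determined by
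$\B'\subset\B(X)$.

\begin{theorem}[\cite{BR90,BR91}]\label{th:least}
For every $\B'\subset\B(X)$, we have $\dim\Pi(V(\B'))=\#\B'$ and
$\Pi(V(\B'))\subset\ker\CJ_{\B'}(X)$.
\end{theorem}

We use it in the following standard way.

\begin{corollary}\label{cor:dual}
Let $P$ be a subspace of $\Pi$ with $\dim P=\#\B'$ and $P+\CJ_{\B'}(X)=\Pi$. Then
the sum is direct, $\ker\CJ_{\B'}(X)=\Pi(V(\B'))$, and $p\mapsto\inpro{p,\cdot}$ maps
$P$ isomorphically onto $(\ker\CJ_{\B'}(X))^*$.
\end{corollary}

\begin{proof}
We have $\#\B'\le\dim\ker\CJ_{\B'}(X)=\codim\CJ_{\B'}(X)\le\dim P$, so equality holds
throughout. The pairing identifies $\Pi/\CJ_{\B'}(X)$ with $(\ker\CJ_{\B'}(X))^*$.
\end{proof}

\subsection{Hilbert series}

Order the columns as $x_1\prec\cdots\prec x_N$. For $I\in\I(X)$, put
$$S(I):=\{x\in X:\ x\in\spam\{b\in I:b\preceq x\}\},\quad X(I):=X\bks S(I),\quad
Q_I:=p_{X(I)},\quad \val(I):=\#X(I).$$

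\begin{theorem}[\cite{DR,HR}]\label{th:basis}
The polynomials $Q_B$, $B\in\B(X)$, are a basis for $\CP(X)$. The polynomials $Q_I$,
$I\in\I(X)$, are a basis for $\CP_+(X)$.
\end{theorem}

Thus the valuation $\val$ computes the Hilbert series
$\Hilb(P,t):=\sum_j\dim(P\cap\Pi^0_j)t^j$ of these two spaces.

A vector $b\in I$ is {\bf internally active} in $I$ if it is the last vector of $X$
in $\spam I\bks\spam(I\bks b)$. The set $I$ is {\bf internal} if it has no such
vector. In particular, $\emptyset$ is internal. The internal bases of $\R^n$ form
the set $\B_-(X)$. With $T$ the Tutte polynomial, its expansion by activities
gives, for each flat $C$,
\begin{equation}\label{eq:tutte}
T_{X\cap C}(0,y)=\sum\{y^{\#S(I)-\#I}:\ I\hbox{ internal},\ \spam I=C\}.
\end{equation}

\subsection{Intermediate setups}

Holtz, Ron and Xu \cite{HRX} carried the theory over to two kinds of non-constant
shifts. Their semi-external spaces belong to shifts that are the indicator function
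of an upper set of flats. Their semi-internal spaces belong to the shifts that equal
$-1$ on the facets not containing one fixed independent set, and $0$ elsewhere.

Ardila and Postnikov \cite{AP} treated all constant shifts $k\ge0$. Lenz \cite{Le12}
treated $k+\chi_J$, where $k\ge-1$ and $J$ is an upper set of flats. For $k=-1$ his
main theorem requires $J$ to contain all facets, and then the kernel is just
$\CP(X)$. Li and Ron \cite{LR} gave a complete external theory, which in our terms
covers the positive order-preserving shifts that grow by at most $1$ per dimension.
Lenz \cite{Le16} also constructed dual pairs from sets of bases with a forward
exchange property. There the $\CP$-space is by definition spanned by polynomials
$Q_B$, which fails already for $\CP_-(X)$. Crowley and Larson \cite{CL} realize
inverse systems of power ideals as sections of line bundles, and recover in this
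way many of the known dimension formulas.

These works leave open the following questions.
\begin{itemize}
\item Suppose each facet is given any one of the exponents $m(F)-1$, $m(F)$,
$m(F)+1$. Is there a dual $\CJ$-ideal, whose kernel is the least space of a set of
vertices? Does the valuation compute the Hilbert series?
\item Is the Hilbert series determined by the matroid when the exponent is lowered
on an arbitrary set of facets? In particular, is this so for $-1+\chi_J$ with $J$
arbitrary?
\item Does matroid invariance survive when lowered and raised exponents occur
together?
\end{itemize}

Theorem~\ref{th:mixed} answers the first question affirmatively, with no hypothesis,
and even when the shift is chosen freely in every direction.
Theorem~\ref{th:hier} answers the second affirmatively. It gives a formula for the
Hilbert series, together with the whole dual theory, for a class of shifts that
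contains all those listed above. This class includes every order-preserving shift
with values in $\{-1,0,1\}$, so for these shifts the third answer is also yes. For
arbitrary shifts the third answer is no (Proposition~\ref{pr:sharp}). We do not
attempt to classify all the individual shifts with a matroidal Hilbert series.

The proofs rest on a single change of basis in $\CP_+(X)$, built from residues at
infinity. It is a linear counterpart of the decomposition of bases due to Etienne and
Las Vergnas \cite{ELV}, and of the convolution formula of Kook, Reiner and Stanton
\cite{KRS}. Working with reciprocals of linear forms and their residues follows Orlik
and Terao \cite{OT} and Brion and Vergne \cite{BV}.

\section{Residues of zonotopal spaces}

\subsection{A review of reciprocals and activities}

For a rational function $f$, let $\deg_\eta f$ be the degree in $t$ of $f(u+t\eta)$,
with $u$ indeterminate and $\deg 0=-\infty$. For a flat $F$, define $\deg_Ff$ in the
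same way, with $\eta\in F^\perp$ indeterminate too. Since $\deg_\eta p_X=m(\eta)$,
\begin{equation}\label{eq:deg}
p_X^{-1}\CP(X,\eps)=\{f\in p_X^{-1}\Pi:\ \deg_\eta f<\eps(\eta)\hbox{ for all }\eta\neq0\}.
\end{equation}
If $F$ is proper, the vectors $\eta$ with $F_\eta=F$ are dense in $F^\perp$. Hence
$\deg_Ff=\max\{\deg_\eta f:F_\eta=F\}$ for $f\in p_X^{-1}\Pi$.

For a flat $G$, let
$$R_G:=\spam\{1/p_S:\ S\subset X,\ \spam S=G\},\qquad R:=p_X^{-1}\CP_+(X),\qquad
f_I:=1/p_{S(I)}=Q_I/p_X.$$
By Theorem~\ref{th:basis}, applied to $X$ and to $X\cap G$, the $f_I$ with
$\spam I=G$ are a basis for $R_G$, and $R=\bigoplus_GR_G$. We write $f_G$ for the
component of $f\in R$ in $R_G$.

For a flat $C$, the contraction $X/C$ is $X\bks C$, regarded as a multiset of linear
forms on $C^\perp$. Its flats correspond to the flats $G\supset C$. If
$M\subset X\bks C$ is independent modulo $C$, let $e_M$ be the restriction of $1/p_M$
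to $C^\perp$. Put
$$A_{C,G}:=\spam\{e_M:\ C+\spam M=G\},\qquad A_C:=\bigoplus_{G\supset C}A_{C,G}.$$
We call such an $M$ {\bf unbroken over $C$} if no $x\in X\bks(C\cup M)$ lies in
$C+\spam\{b\in M:b\prec x\}$. Subsets of unbroken sets are unbroken. The {\bf weight}
of a set is $w(M):=\sum_{x_i\in M}2^i$. Distinct sets have distinct weights.

Suppose $M$ is not unbroken, say $x\equiv\sum_{b\prec x}c_bb$ modulo $C$. Then
$e_M=\sum c_be_{(M\bks b)\cup x}$, summed over $c_b\ne0$. Repeating this step shows:
\begin{equation}\label{eq:straight}
\hbox{if $M$ is not unbroken, $e_M$ is a combination of $e_{M'}$ with $M'$ unbroken
and $w(M')>w(M)$.}
\end{equation}
The $e_M$ with $M$ unbroken are among the functions $f_I$ of $X/C$. They are therefore
a basis for $A_C$.

The next lemma is due to Etienne and Las Vergnas \cite{ELV}. We include the short proof.

\begin{lemma}\label{lem:elv}
Each $I\in\I(X)$ has exactly one internal subset $I^\circ$ such that $I\bks I^\circ$
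is unbroken over $\spam I^\circ$.
\end{lemma}

\begin{proof}
A vector $b\in I$ is not internally active exactly when it occurs in the expansion,
in terms of $I$, of some later vector of $X\cap\spam I$. So a union of internal subsets
of $I$ is internal. Let $I^\circ$ be the largest one, and $C:=\spam I^\circ$. If
$I\bks I^\circ$ were not unbroken over $C$, some $x\notin C$ would be congruent modulo
$C$ to a combination, with nonzero coefficients, of a set $U\subset I\bks I^\circ$ of
earlier vectors. Then $I^\circ\cup U$ would be internal, a contradiction.

Now let $I_1\subsetneq I^\circ$, and let $x$ be the last vector of $X$ in
$C\bks\spam I_1$. If $x$ were in $I^\circ$, it would be internally active there. So
$x\notin I$, and all of $I^\circ\bks I_1$ precedes $x$. Hence $I\bks I_1$ is not
unbroken over $\spam I_1$.
\end{proof}

Two further facts follow directly from the definition of $S(I)$. Let $I\in\I(X)$, and
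let $I\bks C$ be independent modulo the flat $C$. Then
\begin{equation}\label{eq:S}
S(I)\cap C=S(I\cap C).
\end{equation}
Moreover, $S(I)\bks C=I\bks C$ if $I\bks C$ is unbroken over $C$, and also if
$S(I)\bks C$ is independent modulo $C$.

\subsection{Introduction and analysis of residue spaces}

Let $C\subset G$ be flats and $s:=\dim G-\dim C$. A set that spans $G$ has at least $s$
vectors outside $C$. So for $f\in R_G$ we may define
$$(\rho_Cf)(u,\eta):=\lim_{t\to\infty}t^sf(u+t\eta),\qquad (u,\eta)\in\R^n\times C^\perp,$$
and we have
\begin{equation}\label{eq:top}
\deg_Cf\le-s,\quad\hbox{with equality if and only if }\rho_Cf\ne0.
\end{equation}
Let $\rho_C$ vanish on $R_G$ if $G\not\supset C$. We obtain a linear map
$\rho_C:R\to R_C\otimes A_C$, with
\begin{equation}\label{eq:rho}
\rho_C(1/p_S)=\begin{cases}(1/p_{S\cap C})\otimes e_{S\bks C},&
\hbox{if $S\cap C$ spans $C$ and $S\bks C$ is independent modulo $C$,}\\
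0,&\hbox{otherwise.}\end{cases}
\end{equation}
For $C\subset K$, the same construction in $X/C$ gives a map
$\rho^C_K:A_C\to A_{C,K}\otimes A_K$. It sends $e_M$ to $e_{M\cap K}\otimes e_{M\bks K}$
if $C+\spam(M\cap K)=K$, and to $0$ otherwise. Evaluating on $1/p_S$ shows that
\begin{equation}\label{eq:coass}
(\rho_C\otimes\id)\rho_K=(\id\otimes\rho^C_K)\rho_C.
\end{equation}

\begin{definition}
A {\bf residue condition} is a pair $(K,\varphi)$, where $K$ is a flat and $\varphi$ is
a linear functional on $A_K$ supported in a single degree. A set $\Gamma$ of residue
conditions defines the {\bf residue space} $W$ and its contractions $W_C$:
\begin{eqnarray*}
W&:=&\{f\in R:\ (\id\otimes\varphi)\rho_Kf=0\hbox{ for all }(K,\varphi)\in\Gamma\},\\
W_C&:=&\{h\in A_C:\ (\id\otimes\varphi)\rho^C_Kh=0\hbox{ for all }(K,\varphi)\in\Gamma
\hbox{ with }K\supset C\}.
\end{eqnarray*}
For $x\in X$, define $\mu_x:R\to R$ on $R_G$ by $\mu_xf:=f/p_x$ if $x\notin G$, and by
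$\mu_xf:=0$ if $x\in G$. We call $W$ {\bf closed} if $\mu_xW\subset W$ for all $x\in X$.
\end{definition}

The spaces $W$ and $W_C$ are graded. The {\bf leading set} of $\sum c_If_I\ne0$ is the
set $I$ of least weight with $c_I\ne0$. Let $\Lead(W)$ be the collection of the leading
sets of the elements of $W$. Define $\Lead(W_C)$ likewise, using the basis of unbroken
sets. Gaussian elimination in each degree gives
\begin{equation}\label{eq:gauss}
p_XW\oplus\spam\{Q_I:I\notin\Lead(W)\}=\CP_+(X),\qquad
\Hilb(p_XW,t)=\sum_{I\in\Lead(W)}t^{\val(I)}.
\end{equation}

Let $R_C^\circ$ be the span of the $f_I$ with $I$ an internal basis of $C$. Let
$\pi_C:R_C\to R_C^\circ$ be the projection along the remaining $f_I$. Define
$$\Phi:=\bigoplus_C(\pi_C\otimes\id)\rho_C:\ R\to\bigoplus_CR_C^\circ\otimes A_C.$$

\begin{theorem}\label{th:split}
Let $W$ be a residue space.
\begin{enumerate}
\item $\Phi$ is an isomorphism of graded spaces, and
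$\Phi W=\bigoplus_CR_C^\circ\otimes W_C$.
\item $I\in\Lead(W)$ if and only if $I\bks I^\circ\in\Lead(W_C)$, where
$C=\spam I^\circ$.
\item Suppose $W$ is closed. If $I'\in\Lead(W)$, $I\in\I(X)$ and $I'\subset S(I)$, then
$I\in\Lead(W)$.
\end{enumerate}
\end{theorem}

The third assertion is an exchange property of the kind studied in \cite{Le16}.

\begin{proof}
1.\ By Lemma~\ref{lem:elv}, the elements $g_I:=f_{I^\circ}\otimes e_{I\bks I^\circ}$,
$I\in\I(X)$, are a basis for the target of $\Phi$. By (\ref{eq:S}) and (\ref{eq:rho}),
$\rho_Cf_I$ is either $0$ or $f_{I\cap C}\otimes e_{I\bks C}$ with $I\cap C$ a basis of
$C$. The second alternative holds for $C=\spam I^\circ$. So $\Phi f_I$ is the sum of
$g_I$ and of some terms $f_{I_1}\otimes e_{I\bks I_1}$ with $I_1\ne I^\circ$ internal.
In these terms $I\bks I_1$ is not unbroken, and (\ref{eq:straight}) gives
\begin{equation}\label{eq:tri}
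\Phi f_I\in g_I+\spam\{g_L:\ w(L)>w(I)\}.
\end{equation}
Hence $\Phi$ is bijective. It preserves degrees by (\ref{eq:rho}).

Fix $(K,\varphi)\in\Gamma$, and put $\delta:=(\id\otimes\varphi)\rho_K$ and
$\delta^C:=(\id\otimes\varphi)\rho_K^C$. By (\ref{eq:coass}),
$\rho_C\delta=(\id\otimes\delta^C)\rho_C$ for $C\subset K$. Therefore
\begin{equation}\label{eq:link}
\rho_CW\subset R_C\otimes W_C\quad\hbox{for every flat }C,
\end{equation}
which gives one inclusion. Conversely, let $\Phi f\in\bigoplus R_C^\circ\otimes W_C$.
For $C\subset K$,
$$(\pi_C\otimes\id)\rho_C\delta f=(\id\otimes\delta^C)(\pi_C\otimes\id)\rho_Cf=0.$$
For $C\not\subset K$ we have $\rho_C\delta f=0$, because $\delta f\in R_K$. Thus
$\Phi\delta f=0$, and so $\delta f=0$.

\smallskip\noindent
2.\ By (\ref{eq:tri}), $\Phi$ preserves leading sets when the target is given the basis
$(g_I)$. The space $\Phi W$ is the sum of the spaces $f_{I_1}\otimes W_{\spam I_1}$ with
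$I_1$ internal, and these involve disjoint sets of basis elements. The assertion follows,
since $w$ is additive.

\smallskip\noindent
3.\ Put $C:=\spam I^\circ$ and $M:=I\bks C$, so that $S(I)\bks C=M$. Choose
$U\subset I\bks I'$ such that $I'\cup U$ is a basis of $\spam I$. This basis lies in
$S(I)$. Hence $(I'\cup U)\bks C=M$, and $(I'\cup U)\cap C$ is a basis of $C$.

Take $f=\sum c_Lf_L\in W$ with leading set $I'$. Applying all $\mu_x$, $x\in U$, we get
$$\tilde f:=\sum_Lc_L/p_{S(L)\cup U}\in W,$$
where now $L$ runs over the sets for which $U$ is independent modulo $\spam L$. By
(\ref{eq:S}) and (\ref{eq:rho}), the image of $1/p_{S(L)\cup U}$ under $\rho_C$ is either
$0$ or
$$(f_{L\cap C}/p_{U\cap C})\otimes e_{(L\cup U)\bks C}.$$
The second alternative holds for $L=I'$, because $I'\bks C\subset M$ is unbroken over $C$.

The functions $f_{L_1}/p_{U\cap C}$, for distinct $L_1$, are linearly independent. So, by
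(\ref{eq:link}), the coefficient of $f_{I'\cap C}/p_{U\cap C}$ in $\rho_C\tilde f$ lies
in $W_C$. This coefficient is $c_{I'}e_M$ plus terms $c_Le_{(L\cup U)\bks C}$ with
$L\cap C=I'\cap C$ and $w(L)>w(I')$. The sets in these terms are heavier than $M$. By
(\ref{eq:straight}), $M\in\Lead(W_C)$, and the second assertion gives $I\in\Lead(W)$.
\end{proof}

\section{Mixed zonotopal spaces}

\subsection{A review of external zonotopal spaces}

Choose any ordered basis $B_0$ of $\R^n$, and put $X':=X\sqcup B_0$. For $I\in\I(X)$, let
$\ex(I)\in\B(X')$ be obtained by scanning $B_0$ in order and adding each vector that
increases the rank. Vertices now refer to a simple arrangement for $X'$. Put
$\CJ_+(X):=\CJ_{\ex(\I(X))}(X')$.

\begin{theorem}[{\cite[Theorem 4.10]{HR}}]\label{th:ext}
$\CP_+(X)\oplus\CJ_+(X)=\Pi$.
\end{theorem}

\subsection{Introduction and analysis of mixed zonotopal spaces}

In this section $\eps:\R^n\bks0\to\{-1,0,1\}$ is an arbitrary function. Then
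$\CP(X,\eps)\subset\CP_+(X)$. Every ideal
\begin{equation}\label{eq:facet}
\Ideal\{p_{\eta_F}^{\,m(F)+\eps(F)}:\ F\in\CF(X)\},\qquad \eps(F)\in\{-1,0,1\},
\end{equation}
is of the form $\CI(X,\eps)$. Indeed, it contains $\CI_+(X)$, so we may give $\eps$ the
value $1$ in all directions that are not normal to a facet.

\begin{definition}
\begin{eqnarray*}
\I_\eps&:=&\Lead(p_X^{-1}\CP(X,\eps)),\\
\CJ(X,\eps)&:=&\CJ_{\ex(\I_\eps)}(X'),\\
\CD(X,\eps)&:=&\ker\CJ(X,\eps).
\end{eqnarray*}
\end{definition}

The set $\I_\eps$ grows with $\eps$. In the semi-external case of \cite{HRX} the space
$\CP(X,\eps)$ is spanned by some of the $Q_I$, and we get back the objects defined there.

\begin{theorem}\label{th:mixed}
For every $\eps:\R^n\bks0\to\{-1,0,1\}$:
\begin{enumerate}
\item $\B_-(X)\subset\I_\eps\subset\I(X)$, and
$\dim(\CP(X,\eps)\cap\Pi^0_j)=\#\{I\in\I_\eps:\val(I)=j\}$.
\item $\CD(X,\eps)=\Pi(V(\ex(\I_\eps)))$. In particular, $\dim\CD(X,\eps)=\#\I_\eps$.
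\item $\CP(X,\eps)\oplus\CJ(X,\eps)=\Pi$.
\item The pairing $\inpro{\cdot,\cdot}$ identifies $\CP(X,\eps)$ with $\CD(X,\eps)^*$.
\item Let $a_s(C)$ be the dimension of the space of $h\in A_C$ that are homogeneous of
degree $-s$ and satisfy $\deg_\eta h<\eps(\eta)$ for all $\eta\in C^\perp\bks0$. Then
$$\Hilb(\CP(X,\eps),t)=\sum_C\sum_{s\ge0}a_s(C)\,t^{N-\dim C-s}\,T_{X\cap C}(0,1/t).$$
\end{enumerate}
\end{theorem}

\begin{proof}
Put $W:=p_X^{-1}\CP(X,\eps)\subset R$.

\smallskip
{\bf Part I: $W$ is a residue space.} Fix $\eta\ne0$, and put $H:=F_\eta$. For $f\in R$,
expand
$$f(u+t\eta)=(\sigma_0f)(u)+t^{-1}(\sigma_1f)(u)+O(t^{-2}).$$
By (\ref{eq:deg}), the direction $\eta$ imposes nothing if $\eps(\eta)=1$. It imposes
$\sigma_0f=0$ if $\eps(\eta)=0$, and $\sigma_0f=\sigma_1f=0$ if $\eps(\eta)=-1$. Now
$$\sigma_0(1/p_S)=\begin{cases}1/p_S,&S\subset H,\\0,&\hbox{otherwise,}\end{cases}\qquad
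\sigma_1(1/p_S)=\begin{cases}1/(p_y(\eta)\,p_{S\bks y}),&S\bks H=\{y\},\\
0,&\hbox{otherwise.}\end{cases}$$
For a flat $K\subset H$, define two functionals on $A_K$. The first, $\varphi_0$, takes
the constant term. The second, $\varphi_1$, is evaluation at $\eta$ on those $A_{K,G}$
with $\dim G=\dim K+1$ and $G\not\subset H$, and is zero on the other $A_{K,G}$.
Comparison with (\ref{eq:rho}) gives
$$\sigma_i=\sum_{K\subset H}(\id\otimes\varphi_i)\rho_K,\qquad i=0,1.$$
The summands take their values in the independent spaces $R_K$. So $\sigma_if=0$ is
equivalent to a set of residue conditions. The same computation in $X/C$ shows that
$W_C$ consists of the $h\in A_C$ with $\deg_\eta h<\eps(\eta)$ for all
$\eta\in C^\perp\bks0$.

\smallskip
{\bf Part II: $W$ is closed.} If $x\notin H$, then $\sigma_0\mu_x=0$ and
$\sigma_1\mu_x=\sigma_0/p_x(\eta)$. If $x\in H$, then $\mu_x$ commutes with $\sigma_0$
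and with $\sigma_1$. For $\sigma_1$ this uses the fact that $S\bks H=\{y\}$ implies
$\spam S\cap\eta^\perp=\spam(S\bks y)$. In both cases $\mu_x$ preserves the conditions
imposed by $\eta$.

\smallskip
{\bf Part III: conclusion.} None of the residue conditions has $K=\R^n$. So
$W_{\R^n}=\C$, and Theorem~\ref{th:split}(2) gives $\B_-(X)\subset\I_\eps$. The rest of
the first assertion is (\ref{eq:gauss}). The fifth follows from
Theorem~\ref{th:split}(1) and (\ref{eq:tutte}).

Let $I\notin\I_\eps$. By Theorem~\ref{th:split}(3), $X(I)$ meets every member of
$\I_\eps$, so $Q_I\in\CJ(X,\eps)$. By (\ref{eq:gauss}), then,
$\CP_+(X)\subset\CP(X,\eps)+\CJ(X,\eps)$. Also $\CJ_+(X)\subset\CJ(X,\eps)$.
Theorem~\ref{th:ext} now yields $\CP(X,\eps)+\CJ(X,\eps)=\Pi$, and
Corollary~\ref{cor:dual} gives the remaining assertions.
\end{proof}

\section{Hierarchical zonotopal spaces of arbitrary order}

\subsection{A review of generic extensions and of cycles}

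Following Li and Ron \cite{LR}, we append to $X$ a sequence
$Y=(y_1\prec y_2\prec\cdots)$, placed after $X$, such that no $y_i$ is in the span of
fewer than $n$ other vectors of $X\sqcup Y$. The bases of $X\sqcup Y$ are the sets
$I\cup J$ with $I\in\I(X)$, $J\subset Y$ and $\#J=n-\#I$. Put
$$Y(J):=\{y\in Y\bks J:\ y\prec\max J\},\qquad Y(\emptyset):=\emptyset,\qquad
d(J):=\#Y(J),\qquad q_J:=p_{Y(J)}.$$
The polynomial that Theorem~\ref{th:basis} attaches to $I\cup J$ is $Q_{I\cup J}=Q_Iq_J$.
Its degree is $\val(I\cup J)=\val(I)+d(J)$.

We need a version of the partial fraction decomposition (cf.\ \cite{BV,DP}). Define
$\hat R_G\supset R_G$ in the same way as $R_G$, but allow $S$ to repeat vectors of $X$.

\begin{lemma}\label{lem:pf}
For every flat $K$, with both sums over the flats $G\subset K$ and the sets $J\subset Y$
with $\#J=n-\dim G$,
$$p_{X\cap K}^{-1}\Pi=\bigoplus R_G\,q_J,\qquad \Pi[1/p_{X\cap K}]=\bigoplus\hat R_G\,q_J.$$
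\end{lemma}

\begin{proof}
Let $X_l$ consist of $k$ copies of $X\cap K$, followed by $y_1,\dots,y_l$, where $l\ge n$.
The ideal $\CJ(X_l)$ is generated in degrees greater than $l-n$. By
Theorem~\ref{th:central}, $\CP(X_l)$ contains all polynomials of degree at most $l-n$.
Letting $l\to\infty$ in Theorem~\ref{th:basis}, we obtain a basis for $\Pi$. Divide it by
$p_{X\cap K}^k$. The case $k=1$ is the first formula, and the union over all $k$ is the
second.
\end{proof}

The lemma applies equally to $X/F$ for a proper flat $F$, with the $q_J$ restricted to
$F^\perp$, because $Y$ remains generic there.

Next, let $C\subset G$ be flats and $s:=\dim G-\dim C$. Consider formal linear
combinations of the maximal chains of flats from $C$ to $G$. A set
$M=\{b_1\prec\dots\prec b_s\}\subset X$ that is a basis of $G$ modulo $C$ determines
$$z_M:=\sum_{\tau}\sgn(\tau)\,\big[C\subset C+\spam\{b_{\tau(1)}\}\subset
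C+\spam\{b_{\tau(1)},b_{\tau(2)}\}\subset\dots\subset G\big],$$
where $\tau$ runs over all permutations. Let $Z(C,G)$ be the span of the $z_M$.

\begin{theorem}[Bj\"orner \cite{Bj}]\label{th:bj}
The $z_M$ with $M$ unbroken over $C$ are a basis for $Z(C,G)$. For $s\ge1$, deleting $C$
and $G$ from all chains identifies $Z(C,G)$ with the space of reduced $(s-2)$-cycles of
the order complex of the open interval $(C,G)$.
\end{theorem}

\subsection{Introduction and analysis of hierarchical zonotopal spaces}

From now on $\eps$ is an integer-valued function on the flats, normalized by
$\eps(\R^n):=1$. It defines a shift through $\eps(\eta):=\eps(F_\eta)$. We call it
{\bf order-preserving} if it is so on the proper flats.

\begin{definition}
The shift $\eps$ is {\bf hierarchical} if the following two conditions hold.
\begin{description}
\item[(H1)] $\eps(G)-\eps(F)\le\dim G-\dim F+1$ whenever $F\subset G$ and $\eps(G)\ge1$.
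\item[(H2)] $\eps(K)\le\eps(F)$ whenever $K\subset F\ne\R^n$ and $K$ lies in some proper
flat on which $\eps$ is positive.
\end{description}
\end{definition}

For $G=\R^n$, condition (H1) says that $\eps(F)\ge-\codim F$. The following shifts are
hierarchical:
\begin{itemize}
\item every shift with $-\codim F\le\eps(F)\le0$ on the proper flats, whether or not it
is order-preserving;
\item every order-preserving shift $\eps\ge-1$ that satisfies (H1) for proper $G$.
\end{itemize}
The second family contains the order-preserving shifts with values in $\{k-1,k,k+1\}$,
$k\ge0$. It also contains $k+\chi_J$ for all $k\ge-1$ and all upper sets $J$, and the
shifts $\kappa+1$ for the solid incremental assignments $\kappa$ of \cite{LR}.

\begin{definition}
Let $j\ge0$. A proper flat $F\subset G$ is {\bf $(G,j)$-forbidden} if
$$\eps(F)+\dim G-\dim F\le j.$$
Let $Z^j(C,G)$ consist of the elements of $Z(C,G)$ in which no chain containing a
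$(G,j)$-forbidden flat occurs, and put $\beta^j(C,G):=\dim Z^j(C,G)$.

Let $I\cup J$ be a basis of $X\sqcup Y$, and put $C:=\spam I^\circ$, $G:=\spam I$ and
$M:=I\bks I^\circ$. We call $I\cup J$ an {\bf $\eps$-basis} if $Z^{d(J)}(C,G)$ contains an
element
$$z_M+\sum_{M'}c_{M'}z_{M'},\qquad M'\hbox{ unbroken over $C$},\quad w(M')>w(M).$$
The set of $\eps$-bases is denoted by $\B_\eps$.
\end{definition}

Thus $\beta^j(C,G)=0$ if $C$ or $G$ is forbidden. Otherwise it is $1$ for $C=G$, and for
$C\ne G$ it is the reduced Betti number, in dimension $\dim G-\dim C-2$, of the interval
$(C,G)$ with the forbidden flats removed. The numbers $\beta^j(C,G)$ and the set
$\B_\eps$ depend only on the ordered matroid and on $\eps$.

A proper flat $G$ is itself $(G,j)$-forbidden when $j\ge\eps(G)$. So every $\eps$-basis
has $d(J)<\eps(\spam I)$, and lies in $X':=X\sqcup\{y_1,\dots,y_l\}$, where
$l:=n+\max\eps$. In this section we use a simple arrangement for this $X'$, and set
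$$\CJ(X,\eps):=\CJ_{\B_\eps}(X'),\qquad\CD(X,\eps):=\ker\CJ(X,\eps).$$

\begin{theorem}\label{th:hier}
Let $\eps$ be hierarchical.
\begin{enumerate}
\item $\dim(\CP(X,\eps)\cap\Pi^0_j)=\#\{B\in\B_\eps:\val(B)=j\}$.
\item The Hilbert series is determined by the matroid of $X$ and by $\eps$:
$$\Hilb(\CP(X,\eps),t)=\sum_{C\subset G}\ \sum_{0\le j<\eps(G)}
\binom{j+\codim G-1}{j}\,\beta^j(C,G)\;t^{N-\dim G+j}\;T_{X\cap C}(0,1/t).$$
Here $C$ and $G$ run over flats, and $\binom{-1}{0}=1$.
\item $\CD(X,\eps)=\Pi(V(\B_\eps))$. In particular, $\dim\CD(X,\eps)=\#\B_\eps$.
\item $\CP(X,\eps)\oplus\CJ(X,\eps)=\Pi$.
\item The pairing $\inpro{\cdot,\cdot}$ identifies $\CP(X,\eps)$ with $\CD(X,\eps)^*$.
\end{enumerate}
\end{theorem}

\begin{proof}
For $j\ge0$ put
$$W^j:=\{f\in R:\ \rho_Ff_G=0\hbox{ for all $G$ and all $(G,j)$-forbidden }F\}.$$
This is a residue space: use the functionals on $A_{F,G}$, extended by zero. It is the
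sum of its intersections with the spaces $R_G$, and $W^0\supset W^1\supset\cdots$. If $G$
is proper and $j\ge\eps(G)$, then $W^j\cap R_G=0$. The proof has six parts.

\smallskip
{\bf Part I: if $j<\eps(G)$ and $g\in W^j\cap R_G$, then $\deg_Fg<\eps(F)-j$ for every
proper flat $F$.}
First let $F\subset G$, and put $s:=\dim G-\dim F$. If $F$ is not $(G,j)$-forbidden, then
$\deg_Fg\le-s<\eps(F)-j$. If it is, then (\ref{eq:top}) and (H1) give
$$\deg_Fg\le-s-1\le\eps(F)-\eps(G)<\eps(F)-j.$$
Now let $F\not\subset G$, so that $G$ is proper. Put $K:=\spam(X\cap F\cap G)$. The
polynomial $p_{X\cap G}$ is a denominator for $g$, and
$\deg_Fp_{X\cap G}=\deg_Kp_{X\cap G}$. Since $F^\perp\subset K^\perp$, it follows that
$\deg_Fg\le\deg_Kg$. By the first case and (H2),
$\deg_Kg<\eps(K)-j\le\eps(F)-j$.

\smallskip
{\bf Part II: $W^j$ is closed.}
Let $0\ne g\in W^j\cap R_G$ and $x\notin G$. Then $G$ is proper, so $j<\eps(G)$. Put
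$G':=G+\R x$, and let $F$ be $(G',j)$-forbidden. By Part I,
$$\deg_F(g/p_x)\le\deg_Fg<\eps(F)-j\le-(\dim G'-\dim F).$$
Hence $\rho_F(g/p_x)=0$, by (\ref{eq:top}).

\smallskip
{\bf Part III: the kernel is given by}
\begin{equation}\label{eq:kernel}
p_X^{-1}\CP(X,\eps)=\bigoplus_G\ \bigoplus_{\#J=n-\dim G}(W^{d(J)}\cap R_G)\,q_J.
\end{equation}
A nonzero summand has $d(J)<\eps(G)$; for $G=\R^n$ this holds because $J=\emptyset$. Since
$\deg q_J=d(J)$, the inclusion $\supset$ follows from Part I and (\ref{eq:deg}).

Suppose that $f$ lies in the left side but not in the right. By Lemma~\ref{lem:pf},
$f=\sum g_{G,J}q_J$ with $g_{G,J}\in R_G$. After subtracting terms of the right side, we
may assume that no nonzero $g_{G,J}$ lies in $W^{d(J)}$. Choose a maximal flat $G$ for
which some $g_{G,J}$ is nonzero. Among these $J$, choose $J_0$ with $j:=d(J_0)$ largest.
There is a $(G,j)$-forbidden flat $F$ with $\rho_Fg_{G,J_0}\ne0$. With $s:=\dim G-\dim F$
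we have $\deg_Ff<\eps(F)\le j-s$. So, in the expansion of $f(u+t\eta)$ at $t=\infty$, with
$\eta\in F^\perp$, the coefficient of $t^{j-s}$ is zero.

We compute this coefficient term by term. For $x\in F$ we have $p_x(u+t\eta)=p_x(u)$. For
$x\notin F$,
$$\frac1{p_x(u+t\eta)}=\sum_{k\ge0}\frac{(-p_x(u))^k}{(t\,p_x(\eta))^{k+1}}.$$
Write $\Pi_{F^\perp}$ for the polynomials on $F^\perp$. A term $g_{G',J}q_J$ therefore
contributes an element of
$$\big(p_{X\cap G'\cap F}^{-1}\Pi\big)\otimes\Pi_{F^\perp}[1/p_{(X\cap G')\bks F}].$$

Apply to the first factor the projection of $p_{X\cap F}^{-1}\Pi$ onto its summand
$R_F\cdot1$ in Lemma~\ref{lem:pf}. This kills the contributions of all $G'\not\supset F$.
Apply to the second factor the projection onto the summands indexed by $G$ in
Lemma~\ref{lem:pf} for $X/F$. This kills the contributions of the remaining
$G'\not\supset G$. By maximality, only $G'=G$ is left.

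The terms with $G'=G$ and $d(J)<j$ have $\deg_F<j-s$, and contribute nothing. The others
contribute
$$\sum_{d(J)=j}(\rho_Fg_{G,J})(u,\eta)\,q_J(\eta).$$
Both projections fix this sum, since $\rho_Fg_{G,J}\in R_F\otimes A_{F,G}$. It is nonzero,
because $\rho_Fg_{G,J_0}\neq0$ and the decomposition of Lemma~\ref{lem:pf} for $X/F$ is
direct. This contradiction proves (\ref{eq:kernel}).

\smallskip
{\bf Part IV: $I\cup J\in\B_\eps$ if and only if $I\in\Lead(W^{d(J)})$.}
We pass from reciprocals to chains by iterated residues, as in \cite{SV}. Fix
$C\subset G$ and a determinant function on $G/C$. For each maximal chain
$C=F_0\subset\dots\subset F_s=G$, choose vectors $v_i\in F_i\bks F_{i-1}$ with
$\det(v_1,\dots,v_s)=1$. Applying $\rho^{F_0}_{F_1},\rho^{F_1}_{F_2},\dots$ in turn maps
$A_{C,G}$ to the one-dimensional space $\bigotimes_iA_{F_{i-1},F_i}$, which is spanned by
$\bigotimes_i1/p_{v_i}$. For $h\in A_{C,G}$, let $\iota h$ be the combination of chains
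whose coefficients are the resulting scalars.

The image of $e_M$ along a chain is zero unless some reordering $\tau$ of $M$ has
$b_{\tau(i)}\equiv c_iv_i$ modulo $F_{i-1}$, with $c_i\neq0$, for all $i$. In that case
the scalar is $1/\prod c_i=\sgn(\tau)/\det M$. Hence $\iota(e_M)=z_M/\det M$. By
Theorem~\ref{th:bj}, $\iota$ is an isomorphism from $A_{C,G}$ onto $Z(C,G)$.

Let $C\subset F\subset G$. Up to nonzero factors, the coefficients in $\iota h$ of the
chains through $F$ are the coefficients of $(\iota\otimes\iota)\rho^C_Fh$. So
$\rho_F^Ch=0$ exactly when no chain through $F$ occurs in $\iota h$. Consequently $\iota$
maps $(W^j)_C\cap A_{C,G}$ onto $Z^j(C,G)$. The space $(W^j)_C$ is the sum of these
intersections, and the claim follows from Theorem~\ref{th:split}(2).

\smallskip
{\bf Part V: the Hilbert series.}
Apply Gaussian elimination to each summand in (\ref{eq:kernel}). By Part IV, this gives
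the first assertion, and also
\begin{equation}\label{eq:compl}
\CP(X,\eps)\oplus\spam\{Q_B:\ B\in\B(X')\bks\B_\eps\}=\CP(X').
\end{equation}
To count the $\eps$-bases, fix $C=\spam I^\circ$, $G=\spam I$ and $j=d(J)$. There are
$\binom{j+\codim G-1}{j}$ choices for $J$ and $\beta^j(C,G)$ choices for $I\bks I^\circ$.
The set $I^\circ$ is an arbitrary internal basis of $C$. By (\ref{eq:S}),
$$\val(I\cup J)=N-\dim G+j-(\#S(I^\circ)-\#I^\circ).$$
The second assertion now follows from (\ref{eq:tutte}).

\smallskip
{\bf Part VI: duality.}
Let $B=I\cup J\in\B(X')$, and suppose that some $I'\cup J'\in\B_\eps$ is disjoint from
$X(I)\cup Y(J)$. Then $I'\subset S(I)$, so $\#J'\ge\#J$. If $J\ne\emptyset$, then $J'$
lies in $J\cup\{y:y\succ\max J\}$, and hence $\max J'\succeq\max J$. In all cases
$Y(J)\subset Y(J')$. Therefore
$$I'\in\Lead(W^{d(J')})\subset\Lead(W^{d(J)}).$$
Part II and Theorem~\ref{th:split}(3) give $I\in\Lead(W^{d(J)})$, that is, $B\in\B_\eps$.

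We have shown that $Q_B\in\CJ(X,\eps)$ for all $B\notin\B_\eps$. Also
$\CJ(X')\subset\CJ(X,\eps)$. Thus (\ref{eq:compl}) and Theorem~\ref{th:central} yield
$\CP(X,\eps)+\CJ(X,\eps)=\Pi$, and Corollary~\ref{cor:dual} completes the proof.
\end{proof}

Taking $\eps=-1$ on a set of facets, and $\eps=0$ on all other proper flats, we obtain
the general semi-internal case.

\begin{corollary}\label{cor:semi}
Let $\CE\subset\CF(X)$ be arbitrary, and let $P$ be the kernel of
$\CI(X)+\Ideal\{p_{\eta_F}^{\,m(F)-1}:F\in\CE\}$.
\begin{enumerate}
\item $\Hilb(P,t)=t^{N-n}\sum_{C\notin\CE}\beta(C)\,T_{X\cap C}(0,1/t)$. Here
$\beta(\R^n)=1$, and for proper $C$ the number $\beta(C)$ is the reduced Betti number of
$(C,\R^n)\bks\CE$ in dimension $\codim C-2$.
\item There is a set $\B'$ with $\B_-(X)\subset\B'\subset\B(X)$, determined by the
ordered matroid and $\CE$, such that $P\oplus\CJ_{\B'}(X)=\Pi$ and
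$\ker\CJ_{\B'}(X)=\Pi(V(\B'))$.
\end{enumerate}
\end{corollary}

\begin{example}
Let $N>n\ge2$, and let any $n$ columns of $X$ be independent. Then $T_{X\cap C}(0,y)=0$
unless $C$ is $0$ or $\R^n$. Let $\Delta$ be the simplicial complex that consists of the
subsets of $X$ of size at most $n-2$, and of the subsets of size $n-1$ whose span is not
in $\CE$. Then
$$\dim P=\binom{N-1}{n}+\dim\widetilde H_{n-2}(\Delta;\C).$$
So the top Betti number of any simplicial complex can be read off from a semi-internal
space. This explains why homology enters the definition of $\B_\eps$.
\end{example}

\subsection{Sharpness}

Ardila and Postnikov \cite{APc} showed that power ideals with very negative shifts can
detect incidences that the matroid does not record. The same phenomenon appears as soon
as the hypotheses of Theorem~\ref{th:hier} are weakened. Let (H1$'$) be condition (H1)
with $+1$ replaced by $+2$.

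\begin{proposition}\label{pr:sharp}
In each of the following classes, there are two matrices with the same matroid and the
same shift on flats whose spaces $\CP(X,\eps)$ have different Hilbert series:
\begin{enumerate}
\item shifts with values in $\{-1,1\}$, all of which satisfy {\rm(H1)};
\item order-preserving shifts that satisfy {\rm(H1$'$)} and are negative on the proper
flats;
\item order-preserving non-negative shifts that satisfy {\rm(H1$'$)}.
\end{enumerate}
\end{proposition}

\begin{proof}
1.\ Let $x_i:=(1,s_i,s_i^2)$, where $(s_1,\dots,s_6)=(1,-1,2,-2,3,a)$ and $a\in\{-3,4\}$.
In both cases any three columns are independent. Let $\eps=-1$ on $\spam\{x_1,x_2\}$ and
$\spam\{x_3,x_4\}$, whose normals are $(-1,0,1)$ and $(-4,0,1)$. Let $\eps=1$ on all other
flats. An element of $\CP_+(X)\cap\Pi^0_5$ has the form $p_X\sum c_i/p_{x_i}$. By Part I
of the proof of Theorem~\ref{th:mixed}, it lies in $\CP(X,\eps)$ exactly when
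$$c_1=c_2=c_3=c_4=0,\qquad\frac{c_5}8+\frac{c_6}{a^2-1}=0,\qquad
\frac{c_5}5+\frac{c_6}{a^2-4}=0.$$
The solution space has dimension $1$ for $a=-3$, and dimension $0$ for $a=4$.

\smallskip\noindent
2.\ Take six points $\eta_1,\dots,\eta_6$ of the projective plane, and let $x_i$ be
orthogonal to $\eta_i$ and $\eta_{i+1}$, with indices modulo $6$. For general points on a
smooth conic, no three sides of this hexagon are concurrent. So any three of the $x_i$
are independent. This remains true when $\eta_1$ is moved slightly off the conic. Let
$\eps=-1$ on the nine facets other than the $\eta_i^\perp$, and $\eps=-2$ on all other
proper flats. The only generators of $\CI(X,\eps)$ of degree at most $2$ are the
$p_{\eta_i}^2$. Hence $\CP(X,\eps)\cap\Pi_2^0$ is the space of quadratic forms vanishing
at all six points. Its dimension is $1$ in the first position and $0$ in the second.

\smallskip\noindent
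3.\ Keep $X$ and $\eps$ from the second part. Regard $X$ as lying in $\R^3\subset\R^4$,
and let $\tilde X$ be $X$ together with the fourth unit vector $v$. Put
$\tilde\eps(F):=\eps(F)+2$ for all flats $F\subset\R^3$, and
$\tilde\eps(F+\R v):=\eps(F)+3$ for $F\ne\R^3$. This shift is order-preserving and
non-negative, and it satisfies (H1$'$).

Write $f\in p_{\tilde X}^{-1}\Pi$ as $\sum_{i\ge-1}p_v^if_i$, with each $p_Xf_i$ a
polynomial on $\R^3$. Then $\deg_Ff=\max_i(i+\deg_Ff_i)$ and
$\deg_{F+\R v}f=\max_i\deg_Ff_i$. So the conditions at the flats $F+\R v$ follow from
those at the flats $F$, and
$$\CP(\tilde X,\tilde\eps)=\bigoplus_{k=0}^3p_v^{3-k}\,\CP(X,\eps+k),$$
where $k$ is added on the proper flats only. For $k\ge1$ the shift $\eps+k$ is
hierarchical, so that summand has the same Hilbert series in both positions. The summand
with $k=0$ does not.
\end{proof}

\begin{remark}
Let $\Sigma\subset\{-1,0,1\}$, and consider the ideals (\ref{eq:facet}) with all $\eps(F)$
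in $\Sigma$. Their Hilbert series are always determined by the matroid and $\eps$ if and
only if $\Sigma$ does not contain both $-1$ and $1$. Indeed, the case $\Sigma=\{-1,0\}$ is
Corollary~\ref{cor:semi}, the case $\Sigma=\{0,1\}$ is in \cite{HRX}, and
Proposition~\ref{pr:sharp}(1) gives the converse. In particular, no matroidal choice of
the set $\I_\eps$ in Theorem~\ref{th:mixed} is possible in general.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AP} F.~Ardila and A.~Postnikov, \emph{Combinatorics and geometry of power ideals},
Trans. Amer. Math. Soc. \textbf{362} (2010), 4357--4384.

\bibitem{APc} F.~Ardila and A.~Postnikov, \emph{Two counterexamples for power ideals of
hyperplane arrangements}, arXiv:1211.1368.

\bibitem{Bj} A.~Bj\"orner, \emph{On the homology of geometric lattices}, Algebra
Universalis \textbf{14} (1982), 107--128.

\bibitem{BDR} C.~de Boor, N.~Dyn and A.~Ron, \emph{On two polynomial spaces associated
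with a box spline}, Pacific J. Math. \textbf{147} (1991), 249--267.

\bibitem{BR90} C.~de Boor and A.~Ron, \emph{On multivariate polynomial interpolation},
Constr. Approx. \textbf{6} (1990), 287--302.

\bibitem{BR91} C.~de Boor and A.~Ron, \emph{On polynomial ideals of finite codimension
with applications to box spline theory}, J. Math. Anal. Appl. \textbf{158} (1991),
168--193.

\bibitem{BV} M.~Brion and M.~Vergne, \emph{Arrangement of hyperplanes I: Rational
functions and Jeffrey--Kirwan residue}, Ann. Sci. \'Ecole Norm. Sup. \textbf{32} (1999),
715--741.

\bibitem{CL} C.~Crowley and M.~Larson, \emph{Cohomological aspects of power ideals},
arXiv:2604.06601.

\bibitem{DP} C.~De Concini and C.~Procesi, \emph{Topics in hyperplane arrangements,
polytopes and box-splines}, Springer, 2011.

\bibitem{DR} N.~Dyn and A.~Ron, \emph{Local approximation by certain spaces of exponential
polynomials, approximation order of exponential box splines, and related interpolation
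problems}, Trans. Amer. Math. Soc. \textbf{319} (1990), 381--403.

\bibitem{ELV} G.~Etienne and M.~Las Vergnas, \emph{External and internal elements of a
matroid basis}, Discrete Math. \textbf{179} (1998), 111--119.

\bibitem{HR} O.~Holtz and A.~Ron, \emph{Zonotopal algebra}, Adv. Math. \textbf{227}
(2011), 847--894.

\bibitem{HRX} O.~Holtz, A.~Ron and Z.~Xu, \emph{Hierarchical zonotopal spaces}, Trans.
Amer. Math. Soc. \textbf{364} (2012), 745--766.

\bibitem{KRS} W.~Kook, V.~Reiner and D.~Stanton, \emph{A convolution formula for the Tutte
polynomial}, J. Combin. Theory Ser. B \textbf{76} (1999), 297--300.

\bibitem{Le12} M.~Lenz, \emph{Hierarchical zonotopal power ideals}, European J. Combin.
\textbf{33} (2012), 1120--1141.

\bibitem{Le16} M.~Lenz, \emph{Zonotopal algebra and forward exchange matroids}, Adv. Math.
\textbf{294} (2016), 819--852.

\bibitem{LR} N.~Li and A.~Ron, \emph{External zonotopal algebra}, arXiv:1104.2072.

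\bibitem{OT} P.~Orlik and H.~Terao, \emph{Commutative algebras for arrangements}, Nagoya
Math. J. \textbf{134} (1994), 65--73.

\bibitem{SV} V.~Schechtman and A.~Varchenko, \emph{Arrangements of hyperplanes and Lie
algebra homology}, Invent. Math. \textbf{106} (1991), 139--194.

\end{thebibliography}

\end{document}
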